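\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\hz}{\hat{0}}
\newcommand{\ho}{\hat{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\begin{document}

\title[Semimodular lattices and their spheres]{Enumeration in semimodular
lattices and the existence of associated spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Billera, Hsiao and Provan asked whether every semimodular lattice has a
regular CW sphere whose chains of faces are counted by the formula that holds
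for hyperplane arrangements and convex geometries. We construct a semimodular
lattice that has none. On the other hand, every geometric lattice of rank $n$
with at least $2^{7n}$ coatoms, orientable or not, has such a sphere, with a
polytopal barycentric subdivision.
\end{abstract}

\maketitle

\section{Introduction}

Zaslavsky \cite{Z} counted the faces of a real hyperplane arrangement by means
of the M\"obius function of its intersection lattice. The count was carried
over to chains of faces in \cite{BS}, and was expressed through the
$\cc\dd$-index in \cite{BER} and through Stembridge's map $\vartheta$ on
quasisymmetric functions in \cite{BHW}. Billera, Hsiao and Provan \cite{BHP}
found a second family obeying the same law. To every join-distributive lattice
$L$ they attached a regular CW sphere, with polytopal barycentric subdivision,
whose face poset $Q_L$ (with $\hz$ and $\ho$ adjoined) satisfies
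\begin{equation}\label{E:main}
2F_{Q_L}=\vartheta(F_{L\cup\{\hz\}}).
\end{equation}
Here $F$ is the quasisymmetric enumerator of chains, and $\hz$ is a new
minimum. Since geometric and join-distributive lattices are both semimodular,
they asked whether there is a sphere satisfying \eqref{E:main} for every
semimodular lattice, and they singled out the case of nonorientable matroids.
The most general result known to us is due to Saliola and Thomas \cite{ST}, who
construct spheres for all oriented interval greedoids. This covers the two
original families, but not the nonorientable matroids.

We show that the answer to the question is negative: there is a semimodular
lattice for which no regular CW sphere, and no Gorenstein* poset, satisfies
\eqref{E:main} (Theorem \ref{T:no}). We also show that orientability is far
from necessary. The theorem of \cite{BHP}, polytopality included, holds for
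every geometric lattice of rank $n$ with at least $2^{7n}$ coatoms, and so for
all but finitely many geometric lattices of each rank (Theorem \ref{T:yes}).
We do not settle all of the remaining geometric lattices.

All our posets are finite and graded, with rank function $\rho$, and
$x\lessdot y$ means that $y$ covers $x$. A lattice is \emph{lower semimodular}
if any two distinct elements with a common upper cover both cover their meet.
It is \emph{semimodular} if its dual is lower semimodular.

\begin{definition}
A \emph{sphere for} a semimodular lattice $L$ is a regular CW sphere whose face
poset $Q_L$, with $\hz$ and $\ho$ adjoined, satisfies \eqref{E:main}.
\end{definition}

This condition is purely numerical; no map from $Q_L$ to $L$ is required. To
make it explicit, let $L$ have rank $n$ and pass to the duals $P=L^*$ and
$Q=Q_L^*$. Let $f_S(Q)$ be the number of chains in $Q$ with rank set
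$S=\{s_1<\dots<s_k\}\subseteq[n]$. By the formula for $\vartheta$ in
\cite[\S4]{BHP}, condition \eqref{E:main} says that $Q$ has rank $n+1$ and
\begin{equation}\label{E:flag}
f_S(Q)=\sum_{\substack{x_1<\dots<x_k\text{ in }P\\ \rho(x_i)=s_i}}
\nu(\hz,x_1)\,\nu(x_1,x_2)\cdots\nu(x_{k-1},x_k),
\end{equation}
where
\[
\nu(x,y)=\sum_{x\le t\le y}(-1)^{\rho(y)-\rho(t)}\mu(t,y).
\]
By the crosscut theorem, $\nu(x,y)$ depends only on the coatoms of $[x,y]$ and
their meets. It equals $2$ if there is one coatom, and $2k$ if there are $k$
coatoms, all covering a common element.

\begin{definition}
A graded poset with $\hz$ and $\ho$ is \emph{Gorenstein*} (over a given field)
if the order complex of each open interval $(x,y)$ has the homology of a sphere
of dimension $\rho(y)-\rho(x)-2$.
\end{definition}

Face posets of regular CW spheres and their duals are Gorenstein*. We use three
standard properties of such posets. They are \emph{thin}: each interval of
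length $2$ has two middle elements. Any two coatoms of an interval are joined
by a sequence of its coatoms in which consecutive terms cover a common element
of the interval. Finally, if $\rho(y)-\rho(x)$ is $3$ or $4$, then $(x,y)$ is
the face poset of a cycle or of a regular CW $2$-sphere, respectively.

The spheres for geometric lattices will be built by \emph{unzipping}, which
Murai and Nevo \cite{MN} introduced as an inverse to Reading's zipping
\cite{Rea}. It was used in \cite{MN} to realize all $\cc\dd$-indices of
$3$-spheres, and in \cite{MY} to realize certain extremal $\cc\dd$-indices in
every dimension.

In \S2 we find a lower semimodular lattice that cannot be drawn, in a weak
sense, by short cycles in planar graphs. In \S3 we enlarge it so that the
numbers \eqref{E:flag} alone would force such drawings to exist. Geometric
lattices are treated in \S4, which is independent of the other two sections.

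\section{Drawings of lower semimodular lattices}

Call the elements of ranks $1$, $2$, $3$ in a lower semimodular lattice $\Pi$
its \emph{points}, \emph{lines} and \emph{planes}, and let $k_p$ be the number
of points below a line $p$. Graphs may have multiple edges, and cycles have no
repeated vertices.

\begin{definition}
Let $Y$ be a set of points of $\Pi$. A \emph{drawing} of $(\Pi,Y)$ is a graph
with distinct vertices $x_\ell$, $\ell\in Y$, and with a cycle $C_p$ for each
line $p$, such that
\begin{enumerate}
\item[(D1)] $C_p$ has at most $2k_p$ vertices;
\item[(D2)] for $\ell\in Y$, the vertex $x_\ell$ is on $C_p$ if and only if
$\ell<p$;
\item[(D3)] for every point $\ell$, in $Y$ or not, there are two vertices
common to all the $C_p$ with $p>\ell$;
\item[(D4)] for every plane $H$, the union of the $C_p$ with $p<H$ is planar.
\end{enumerate}
We call $\Pi$ \emph{drawable} if its points can be partitioned into sets $Y$
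and $Y'$ such that both $(\Pi,Y)$ and $(\Pi,Y')$ have drawings.
\end{definition}

For example, the intersections of an essential real central arrangement,
ordered by inclusion, are drawn by the great circles they cut out of the unit
sphere. Our nondrawable lattice comes from the field $\FF$ of order $q=8$. We
write \emph{$k$-space} for a $k$-dimensional linear subspace, and we put
$N=q^2+q+1=73$. Two classical results are needed.

The first is the theorem of Graham, Leeb and Rothschild \cite{GLR}: given
$k\le l$ and $c$, if $D$ is large enough, then for every $c$-coloring of the
$k$-spaces of $\FF^D$ some $l$-space has all its $k$-spaces of one color.

The second concerns a $4$-space $H$. A \emph{spread} of $H$ is a set of $q^2+1$
of its $2$-spaces that partition its nonzero vectors. By counting vectors, each
$3$-space of $H$ contains exactly one member of each spread. The $2$-spaces of
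$H$ can be partitioned into $N$ spreads \cite{Beu,Den}; such a partition is a
\emph{parallelism}.

Define $\Pi_D$ as follows. Begin with the lattice of all subspaces of $\FF^D$
of dimension other than $1$. Its points, lines and planes are the $2$-, $3$-
and $4$-spaces. For each $4$-space $H$, choose a parallelism, and add a new
point $o_H$ and one new line for each of the $N$ spreads $\sigma$. The line
$\sigma$ covers $o_H$ and the members of $\sigma$, and it is covered only by
$H$. Thus $k_p=N$ for a $3$-space $p$, and $k_\sigma=q^2+2$.

\begin{lemma}
$\Pi_D$ is a lower semimodular lattice.
\end{lemma}
\begin{proof}
An old element lies above a new element belonging to $H$ only if it contains
$H$, so meets of old elements are unchanged. Two new elements belonging to $H$
have meet $o_H$. Suppose $z$ belongs to $H$, and $x$ is either an old element
not containing $H$ or a new element belonging to another $4$-space. The common
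lower bounds of $x$ and $z$ are then old elements inside one proper subspace of
$H$. That subspace contains at most one member of any spread, so $x\wedge z$
exists. Thus $\Pi_D$ is a lattice. Lower semimodularity needs checking only for
two lines below a plane $H$. Two $3$-spaces of $H$ share a $2$-space, a
$3$-space contains a member of each spread, and two spreads share $o_H$.
\end{proof}

We use the following subspaces of $\FF^4=\FF^3\times\FF$. For $a\in\FF^3$ and a
$1$-space $U\subseteq\FF^3$, let
\[
p(a)=\{(z,z\cdot a)\mid z\in\FF^3\},\qquad
\ell_U(a)=\{(z,z\cdot a)\mid z\in U^\perp\}.
\]
The $2$-spaces of $p(a)$ are the $N$ spaces $\ell_U(a)$, and
$\ell_U(a)=\ell_U(a')$ exactly when $a-a'\in U$. For fixed $U$, the $q^2$
spaces $\ell_U(a)$ are the $2$-spaces of $U^\perp\times\FF$ that do not contain
the vector $(0,1)$.

\begin{lemma}\label{L:ramsey}
Let $D$ be large, and suppose $\Pi_D$ is drawable. Then there are a drawing of
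some $(\Pi_D,Y)$, a $4$-space $H$ with all its $2$-spaces in $Y$, and an
identification of $H$ with $\FF^4$, for which the following holds. The cycles
$C_{p(a)}$ have a common length, and their vertices can be listed in cyclic
order as $h_1(a),h_2(a),\dots$ so that
\begin{enumerate}
\item for each $U$ there is a $j$ with $h_j(a)=x_{\ell_U(a)}$ for all $a$;
\item there are subspaces $W_j\subseteq\FF^3$ such that $h_i(a)=h_j(a')$ if and
only if $i=j$ and $a'-a\in W_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite{GLR}, there is a subspace $V$, of dimension as large as we wish, whose
$2$-spaces all lie in the same part $Y$. Fix coordinates on $V$ and a drawing
of $(\Pi_D,Y)$, and number the vertices of each $C_p$ in cyclic order.

A $k$-space of $V$ is the row space of a unique $k$-rowed matrix in reduced
echelon form. This matrix identifies it with $\FF^k$, and we call the
identification its \emph{echelon map}. A composite of echelon maps is an
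echelon map. Color each $4$-space of $V$ by the following data, transported to
$\FF^4$ by its echelon map: the lengths of the cycles of its $3$-spaces, the
coincidences among their numbered vertices, and the positions of the vertices
$x_\ell$ on them. By (D1), the number of colors is bounded independently of
$V$. So some $5$-space has all its $4$-spaces of one color. We identify it with
$\FF^5$ by its echelon map, and let $H$ be any of its $4$-spaces, identified
with $\FF^4$ in the same way.

Let $p(a,b)=\{(z,z\cdot a,z\cdot b)\mid z\in\FF^3\}\subseteq\FF^5$, and let
$h_j(a,b)$ be the $j$th vertex of its cycle. For $b\in\FF^3$ and $t\in\FF$, the
maps
\[
(z,s)\mapsto(z,s,z\cdot b+ts),\qquad (z,s)\mapsto(z,z\cdot b,s)
\]
are echelon maps. They send $p(a)$ to $p(a,b+ta)$ and to $p(b,a)$, and they
preserve the coordinate $z$. Hence the cycle of $p(a,b)$ has the same length,
and the same position for each $U$, as both $C_{p(a)}$ and $C_{p(b)}$. This
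gives the common length and (1).

For the same reason, $h_i(a)=h_j(a')$ is equivalent, for any $b$ and $t$, to
each of
\[
h_i(a,b+ta)=h_j(a',b+ta'),\qquad h_i(b,a)=h_j(b,a').
\]
Let $W_j$ be the subspace of all $w$ such that $h_j(y+tw)=h_j(y)$ for every
$y\in\FF^3$ and $t\in\FF$. Suppose $h_i(a)=h_j(a')$, and put $w=a'-a$. The first
equivalence, with $b=y-ta$, shows that $h_j(a',y+tw)=h_i(a,y)$ does not depend
on $t$. The second then gives $w\in W_j$. So $h_i(a)=h_j(a')=h_j(a)$, which
forces $i=j$. This proves (2).
\end{proof}

\begin{theorem}\label{T:draw}
For large $D$, the lattice $\Pi_D$ is not drawable.
\end{theorem}
\begin{proof}
Suppose otherwise, and take $H$ as in Lemma \ref{L:ramsey}. We work in the
planar graph given by (D4) for $H$, and read positions $j$ cyclically.

We first determine the shape of the cycles $C_{p(a)}$. Suppose $W_i$ and $W_j$
are incomparable, and choose $w\in W_i\setminus W_j$ and
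$w'\in W_j\setminus W_i$. For $a=sw+s'w'$, the vertex $h_i(a)$ determines and is
determined by $s'$, and likewise for $h_j(a)$ and $s$. If $j=i+1$, these
vertices span a $K_{q,q}$. If $j=i+2$ and $W_{i+1}\subseteq W_i\cap W_j$, the
$q^2$ vertices $h_{i+1}(a)$ are distinct, and we obtain a subdivision of
$K_{q,q}$. By planarity,
\begin{equation}\label{E:compar}
\begin{gathered}
W_i\text{ and }W_{i+1}\text{ are comparable, and}\\
W_i\text{ and }W_{i+2}\text{ are comparable if both contain }W_{i+1}.
\end{gathered}
\end{equation}
At the position $j$ belonging to $U$ we have $W_j=U$, so no two of these $N$
positions are adjacent. By (D1), the length is exactly $2N$, and these
positions alternate with $N$ others. Call the vertices at the other positions
\emph{hubs}. By (D2), no hub is one of the $x_\ell$. If a hub position $j$ lies
between the positions of $U$ and $U'$, then \eqref{E:compar} shows that $W_j$
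is nonzero and comparable with both. So $W_j$ is $U+U'$ or $\FF^3$. Let $b$ be
the number of hub positions of the first kind.

If $j$ is the position of $U$, the two neighbors $h_{j-1}(a)$ and $h_{j+1}(a)$
depend only on $\ell=\ell_U(a)$. We call them the \emph{hubs of} $\ell$. By
\eqref{E:compar}, $W_{j-1}$ and $W_{j+1}$ are comparable. So the $q^2$ spaces
$\ell_U(a)$, grouped by their pairs of hubs, form one class if
$W_{j-1}=W_{j+1}=\FF^3$, and $q$ classes otherwise. As $U$ varies, there are at
most $N+2b(q-1)$ classes.

Call $\ell=\ell_U(a)$ \emph{exceptional} if the cycle $C_\sigma$ of the spread
$\sigma$ containing $\ell$ misses at least one hub of $\ell$. We claim that a
class has at most two exceptional members. Suppose $\ell_1,\ell_2,\ell_3$ are
three, with hubs $h$ and $h'$. They lie in the $3$-space $U^\perp\times\FF$,
and so in different spreads $\sigma_1,\sigma_2,\sigma_3$. By (D3) for $o_H$,
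two vertices are common to all the $C_\sigma$. Since $\ell_1$ is exceptional,
one of them, say $o$, is neither $h$ nor $h'$. By (D2), $o$ is none of the
$x_{\ell_i}$. The cycle $C_{\sigma_i}$ contains at most one of $h,h'$, so it
contains a path from $x_{\ell_i}$ to $o$ avoiding both. By (D2), this path also
avoids the other two $x_{\ell_j}$. Remove the initial vertices of the three
paths and contract their union to one vertex. That vertex, $h$ and $h'$ are
each adjacent to all three $x_{\ell_i}$. This is a $K_{3,3}$ minor, and the
claim follows.

Now count the pairs $(h,\sigma)$ in which $h$ is a hub of some member of the
spread $\sigma$. Consider a hub position $j$ between $U$ and $U'$.

If $W_j=\FF^3$, there is one hub at this position. It is paired with every
spread that contains some $\ell_U(a)$ or $\ell_{U'}(a)$. In any other spread,
the members inside $U^\perp\times\FF$ and $U'^\perp\times\FF$ both contain
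$(0,1)$, so they coincide and equal $(U+U')^\perp\times\FF$. Only one spread
has this member, so the position gives at least $N-1$ pairs.

If $W_j=U+U'$, take two of the $2q^2$ spaces $\ell_U(a)$, $\ell_{U'}(a)$ that
have the same hub at position $j$. They lie in a common $3$-space, namely
$U^\perp\times\FF$, $U'^\perp\times\FF$ or some $p(a)$, and hence in different
spreads. So the position gives $2q^2$ pairs.

Each pair with $h\notin C_\sigma$ comes from an exceptional space, and each
exceptional space gives at most two pairs. The number of pairs with
$h\in C_\sigma$ is therefore at least
\[
(N-b)(N-1)+2bq^2-4\bigl(N+2b(q-1)\bigr)=N(N-5)+b(q-1)(q-8),
\]
which is $68N$. But by (D1) and (D2), each of the $N$ cycles $C_\sigma$ has at
most $2(q^2+2)-(q^2+1)=67$ hubs. This is a contradiction.
\end{proof}

\section{A semimodular lattice with no sphere}

Flag numbers record only totals over whole ranks. To make them detect a single
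element of a lattice $\Pi$, we join that element to a rank of its own, and
there insert very many copies of one element. (Duplication of elements was used
for a different purpose in \cite{HS}.)

\subsection{The lattices $P_m$}

Let $\Pi$ be a lower semimodular lattice. We use repeatedly the following
observation. A subset of a product of lower semimodular lattices is a lower
semimodular lattice if it contains $\hz$ and $\ho$, is closed under meets, and
has only cover relations that are covers in the product. A \emph{site} $\tau$
is a pair $u_\tau<v_\tau$ such that every lower cover of $v_\tau$ covers
$u_\tau$. Its \emph{level} is $i_\tau=\rho(v_\tau)-1$.

Number the points of $\Pi$ as $\ell_1,\ell_2,\dots$, and let $r$ be two more
than twice their number. Form the lower semimodular lattice
\[
\{(y,j)\in\Pi\times\{0,\dots,r\}\mid j=r\text{ or }\rho(y)\le1\}.
\]
We identify $y\in\Pi$ with $(y,r)$, and write $y_0$ for the minimum of $\Pi$.
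From now on $y_0$ has rank $r$, and the points, lines and planes of $\Pi$ have
ranks $r+1$, $r+2$, $r+3$. Call the elements of these four kinds the \emph{core
elements}. For each point $\ell=\ell_i$, the pair $(\hz,2i-1)<(\ell,2i)$ is a
site of level $2i\le r-2$, which we denote by $\ell^-$.

Next we attach tails. Given a lower semimodular lattice $R$, a family of
elements $y_\tau\in R$ and integers $n_\tau\ge2$, form
\[
\Bigl\{(x,t)\in R\times\prod_\tau\{0,\dots,n_\tau\}\ \Big|\
x\ge y_\tau\text{ whenever }t_\tau>0\Bigr\}.
\]
This set is closed under meets. One can pass from any of its elements to any
larger one by covers of the product, raising first $x$ and then $t$. So it is a
lower semimodular lattice, and it contains $R$ as the ideal $t=0$. Let
$\varepsilon_\tau$ be the unit vectors, and put
\[
u_\tau=(y_\tau,(n_\tau-2)\varepsilon_\tau),\qquad
v_\tau=(y_\tau,n_\tau\varepsilon_\tau).
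\]
The ideal below $v_\tau$ is $[\hz,y_\tau]$ with a chain on top, so this pair is
a site.

We apply this construction twice. First attach a tail to each core element $y$,
obtaining a site denoted by $y$. Then, for each cover $y\lessdot y'$ of core
elements, attach a tail to the element
$(y',n_y\varepsilon_y+n_{y'}\varepsilon_{y'})$, obtaining a site denoted by
$yy'$. Call these the \emph{upper} sites. Choose the lengths so that their
levels are at least $r+6$ and differ pairwise by at least $2$. In the resulting
lattice $P_0$ we have the following.
\begin{enumerate}
\item[(P1)] $v_{\ell^-}\le u_y$ if and only if $\ell\le y$; also
$v_y,v_{y'}\le u_{yy'}$.
\item[(P2)] Below $u_y$, the only element of rank $\rho(y)$ is $y$. There is
exactly one of rank $\rho(y)+1$, and it covers only $y$.
\item[(P3)] The same elements of rank $\rho(y)$ lie below $u_{y'}$ and below
$u_{yy'}$.
\item[(P4)] $\nu(\hz,y_0)=2$, $\nu(\hz,\ell)=4$ for a point $\ell$, and
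$\nu(\hz,p)=2k_p$ for a line $p$.
\end{enumerate}
For (P3), note that an element below $u_{yy'}$ with a nonzero tail coordinate
lies strictly above $y$.

Finally, form $P_m$ from $P_0$ by adding, for each site $\tau$, $m$ new
elements $w$ with the two cover relations $u_\tau\lessdot w\lessdot v_\tau$.
Adding one such element preserves the old meets, and $w\wedge x=u_\tau\wedge x$
unless $x\ge w$. All lower covers of $v_\tau$ still cover $u_\tau$. So $P_m$ is
a lower semimodular lattice.

\subsection{From flag numbers to drawings}

\begin{proposition}\label{P:force}
Let $m$ be sufficiently large in terms of $P_0$. If a Gorenstein* poset $Q$
satisfies \eqref{E:flag} for $P=P_m$ and all $S$ with $|S|\le2$, then $\Pi$ is
drawable.
\end{proposition}
\begin{proof}
All estimates are for $m\to\infty$, with constants depending only on $P_0$. No
$v_\tau$ has rank equal to a level or to one of $r,\dots,r+4$. So for $y$ of
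any of these ranks, $\nu(x,y)$ is bounded. It is $2$ if $y$ is new, and it has
its value in $P_0$ if $x$ and $y$ are old. Thus \eqref{E:flag} gives
$f_{\{i_\tau\}}=2m+O(1)$ and, for $i_\tau<i_\sigma$,
\[
f_{\{i_\tau,i_\sigma\}}=
\begin{cases}
4m^2+O(m)&\text{if }v_\tau\le u_\sigma,\\
O(m)&\text{otherwise.}
\end{cases}
\]
For $r\le k\le r+4$ and an upper site $\sigma$, it gives $f_{\{k\}}=O(1)$ and
\[
f_{\{k,i_\sigma\}}=2m\,a_k(\sigma)+O(1),\qquad\text{where}\quad
a_k(\sigma)=\sum_{x\le u_\sigma,\ \rho(x)=k}\nu(\hz,x).
\]

For each site $\tau$, choose independently a uniformly random element
$z_\tau\in Q$ of rank $i_\tau$. Let $B_k(\sigma)$ be the set of elements of
rank $k$ below $z_\sigma$. For $k$ and $\sigma$ as above, $|B_k(\sigma)|$ is
bounded and its mean tends to $a_k(\sigma)$. We claim that with positive
probability all of the following hold:
\begin{enumerate}
\item[(a)] for $i_\tau<i_\sigma$, we have $z_\tau<z_\sigma$ if and only if
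$v_\tau\le u_\sigma$;
\item[(b)] $|B_{\rho(y)+1}(y)|=2$ for each core element $y$;
\item[(c)] $B_{\rho(y)}(y')=B_{\rho(y)}(yy')$ for each site $yy'$;
\item[(d)] $|B_{\rho(y)}(y)|\le\nu(\hz,y)$ for each core element $y$.
\end{enumerate}
The probability of (a) tends to $1$ by the estimates above. So does that of
(b): the number in question is at least $2$ by thinness, and its mean tends to
$2$ by (P2). When (a) holds, the first set in (c) is contained in the second,
and by (P3) the difference of their mean sizes tends to $0$. So the probability
of (c) also tends to $1$. The conditions in (d) are independent. By (P2) and
Markov's inequality, the one for $y$ has probability at least
$1/(\nu(\hz,y)+1)-o(1)$. This proves the claim, and we fix such a choice.

For a core element $y$, let $S_y$ be the set of elements below $z_y$ of rank at
most $\rho(y)$, and call those of rank $\rho(y)$ its \emph{facets}. Let $s_y$
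be one of the two elements in (b). By thinness, each facet lies below both of
these elements, so $S_y=[\hz,s_y)$. From (a), (c) and (P1) we get
\begin{equation}\label{E:nest}
S_y\subseteq S_{y'}\ \text{ if }y\le y',\qquad
z_{\ell^-}\in S_y\iff\ell\le y.
\end{equation}
By (d), (P4) and thinness, $S_{y_0}$ has exactly two facets $\pi$ and $\pi'$.
Likewise $S_\ell$ has at most four facets, and $S_p$ has at most $2k_p$.

We show that for each point $\ell$, some facet $x_\ell$ of $S_\ell$ lies above
$z_{\ell^-}$ and also above $\pi$ or $\pi'$. Suppose not. At least two facets
of $S_\ell$ lie above $z_{\ell^-}$, so $\pi$ and $\pi'$ are both covered by the
same two remaining facets $g$ and $g'$. By thinness of $[\hz,s_{y_0}]$, the
elements $\pi$ and $\pi'$ have the same lower covers. By thinness again, no
other coatom of $[\hz,g]$ shares a lower cover with them, so by connectivity
$g$ covers only $\pi$ and $\pi'$. The same is true of $g'$. Repeating the
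argument one rank higher shows that $s_\ell$ covers only $g$ and $g'$, a
contradiction. By \eqref{E:nest}, we have $x_\ell\in S_y$ if and only if
$\ell\le y$. In particular, the $x_\ell$ are distinct.

Let $Y$ be the set of points with $x_\ell>\pi$. The elements above $\pi$ of
ranks $r+1$ and $r+2$ are the vertices and edges of a graph. For a line $p$,
the open interval $C_p=(\pi,s_p)$ is a cycle in this graph, and we have just
verified (D1) and (D2). The two elements of $(\pi,s_\ell)$ give (D3). The
cycles $C_p$ with $p<H$ all lie in the $2$-sphere $(\pi,s_H)$, which gives
(D4). So $(\Pi,Y)$ has a drawing. Using $\pi'$ in place of $\pi$ gives a
drawing for the remaining points.
\end{proof}

This answers the question of \cite{BHP}.

\begin{theorem}\label{T:no}
There is a finite semimodular lattice $L$ for which no Gorenstein* poset $Q_L$
satisfies $2F_{Q_L}=\vartheta(F_{L\cup\{\hz\}})$. In particular, there is no
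sphere for $L$.
\end{theorem}
\begin{proof}
Take $\Pi=\Pi_D$ as in Theorem \ref{T:draw}, and let $L$ be the dual of $P_m$
for large $m$. If $Q_L$ existed, Proposition \ref{P:force} applied to $Q_L^*$
would show that $\Pi_D$ is drawable.
\end{proof}

\begin{remark}
Only the numbers of elements and of comparable pairs in given ranks were used.
The lattice $L$ is not geometric, since its tails contain three-element
intervals. Its rank is enormous, because of the appeal to \cite{GLR}.
\end{remark}

\section{Spheres for geometric lattices}

Fix $n\ge2$. The flag numbers of a Gorenstein* poset $Q$ of rank $n+1$ are
encoded by its $\cc\dd$-index $\Phi(Q)$, a noncommutative polynomial of degree
$n$ in $\cc$ and $\dd$, which have degrees $1$ and $2$; see \cite{Sta}. Call
$T\subseteq[n-1]$ \emph{sparse} if it contains no two consecutive integers. The
monomials of degree $n$ are the $\ww_T$, $T$ sparse, where $\ww_T$ has a $\dd$
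occupying positions $t,t+1$ for each $t\in T$, and $\cc$ elsewhere.

Let $L$ be a geometric lattice of rank $n$, and order its atoms linearly. Label
each cover $x\lessdot y$ by the least atom that is below $y$ and not below $x$.
A maximal chain is determined by its \emph{label word}
$\lambda_1\cdots\lambda_n$, and each interval has exactly one maximal chain
with increasing labels \cite{Bj80}. Put $\lambda_0=-\infty$, and call
$t\in[n-1]$ a \emph{peak} if $\lambda_{t-1}<\lambda_t>\lambda_{t+1}$. Let
$\alpha_T$ be $2^{|T|}$ times the number of label words with peak set $T$, so
that $\alpha_\emptyset=1$. As in \cite{BER,BHW}, condition \eqref{E:main} is
equivalent to
\begin{equation}\label{E:cd}
\Phi(Q_L)=\sum_T\alpha_T\ww_T.
\end{equation}
Indeed, $F_{L\cup\{\hz\}}$ is the sum of the fundamental quasisymmetric
functions indexed by the descent sets of the words
$\lambda_0\lambda_1\cdots\lambda_n$. For a word with peak set $T$, the map
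$\vartheta$ of \cite{Ste} sends this function to $\sum_S2^{|S|+1}M_S$, where
$M_S$ is the monomial function and $S$ runs over the subsets of $[n]$ meeting
$\{t,t+1\}$ for every $t\in T$. The monomial $\ww_T$ contributes $2^{|S|-|T|}$
to $f_S$ for just these $S$.

\subsection{Unzipping}

Following \cite{BHP}, call a graded poset \emph{nearly polytopal} if the order
complex of its proper part is the boundary complex of a simplicial polytope.
The open intervals of such a poset give links in that complex, hence spheres.
So it is the face poset of a regular CW sphere, with $\hz$ and $\ho$ adjoined
\cite{Bj84}. One example is the poset $O_n$ with two elements in each of the
ranks $1,\dots,n$, elements of different ranks being comparable. It gives the
crosspolytope, and $\Phi(O_n)=\cc^n$.

Let $y\lessdot x$ in the proper part of a nearly polytopal poset. To
\emph{unzip} this cover, add an element $y'$ with the same lower covers as $y$
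and an element $x'$ with the same upper covers as $x$, and replace
$y\lessdot x$ by the three covers $y\lessdot x'$, $y'\lessdot x'$ and
$y'\lessdot x$. The order complex changes by two stellar subdivisions
\cite[Proposition 2.5]{MN}, so the poset remains nearly polytopal. By
\cite[Theorem 4.6]{Rea} (see \cite[Lemma 2.7]{MN}), the $\cc\dd$-index
increases by
\begin{equation}\label{E:unzip}
\Phi([\hz,y])\,\dd\,\Phi([x,\ho]).
\end{equation}
Unzipping the new cover $y'\lessdot x'$ adds the same amount again; this is
what we mean by unzipping a cover several times. Note also that $[\hz,x]$ keeps
its isomorphism type, and that $\Phi([y',\ho])=\cc\,\Phi([x,\ho])$.

Call an element $x$ \emph{plain} if $[\hz,x]\cong O_{\rho(x)-1}$. If $x$ is
plain, then so are $y$, $y'$ and $x'$. Call a polynomial of degree $n$
\emph{good} if it is the $\cc\dd$-index of a nearly polytopal poset with a
plain coatom. Thus $\cc^n$ is good. The next lemma is based on products of the
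indices $\cc^2+m\dd$ of polygons, which Stanley \cite{Sta} used to approximate
single monomials.

\begin{lemma}\label{L:gadget}
Let $T$ be sparse with least element $k$. Let $m_t$, $t\in[n-1]$, be positive
integers, equal to $1$ outside $T\setminus\{k\}$. Put $m_S=\prod_{t\in S}m_t$
and
\[
G=\sum_{k\in S\subseteq T}m_S\ww_S.
\]
There is a polynomial $E=\sum_{S\ne\emptyset}e_S\ww_S$, with integer
coefficients $0\le e_S\le3m_S$, such that $\Phi+E+NG$ is good for every good
$\Phi$ and every integer $N\ge0$.
\end{lemma}
\begin{proof}
We have $G=\cc^{k-1}\dd X$, where $X$ is a product with a factor $\cc^2+m_t\dd$
in positions $t,t+1$ for each $t\in T\setminus\{k\}$, and factors $\cc$
elsewhere. Take a nearly polytopal poset with index $\Phi$ and a plain coatom
$s$. Unzipping a cover $y\lessdot s$ adds $\cc^{n-2}\dd$ and creates a new
plain coatom. Starting from that coatom, we build $X$ from right to left.

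Suppose $x$ is plain of rank $j+1>k+1$, and $Z=\Phi([x,\ho])$ is the product of
the factors treated so far. Unzip a cover $y\lessdot x$. This adds
$\cc^{j-1}\dd Z$ and gives a plain element $y'$ with $\Phi([y',\ho])=\cc Z$. If
the next factor is $\cc$, continue with $y'$ in place of $x$. Otherwise the
next factor is $\cc^2+m_j\dd$. Unzip a cover $u\lessdot y'$. This adds
$\cc^{j-2}\dd\cc Z$ and gives a plain element $u'\lessdot y'$ with
$\Phi([u',\ho])=\cc^2Z$. Then unzip $y'\lessdot x$ a total of $m_j$ times,
adding $m_j\cc^{j-1}\dd Z$. By \eqref{E:unzip} applied to $[u',\ho]$, the index
of that interval is now $(\cc^2+m_j\dd)Z$, and we continue with $u'$.

We end with a plain element $x$ of rank $k+1$ such that $\Phi([x,\ho])=X$.
Unzipping a cover $y\lessdot x$ a total of $N$ times adds $NG$. After the first
step, the upper element of each unzipped cover lay outside $[\hz,s]$. Such a
step does not alter $[\hz,s]$, so $s$ is still plain.

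Let $E$ be the total added before the last step. It does not depend on $\Phi$
or $N$. If $j=\min S$, the terms of $E$ whose first $\dd$ starts in position
$j$ come from at most $m_j+2$ unzippings. Each contributes at most
$m_{S\setminus\{j\}}$ to $e_S$, so $e_S\le3m_S$.
\end{proof}

\subsection{The numbers $\alpha_T$}

For a sparse set $T=\{t_1<\dots<t_j\}$, put $t_0=0$ and
$g_T(t_i)=t_i-t_{i-1}$. Define
\[
m_{T,t}=5^{g_T(t)}\binom{n}{g_T(t)},\qquad
\beta_T=\prod_{t\in T}\frac{n^{g_T(t)}}{g_T(t)!}.
\]
The quantity $n^g/g!$ is at least $\binom ng$ and is weakly increasing for
$0\le g\le n$. Adding an element to $T$ does not decrease $\beta_T$. Hence, for
any sparse $S$ and $T$,
\begin{equation}\label{E:beta}
\prod_{t\in S\cap T}\binom{n}{g_T(t)}\le\beta_{S\cap T}\le\beta_S.
\end{equation}

We need the switching property of label words used by Nyman and Swartz
\cite{NS}: if $\lambda_i<\lambda_{i+1}$, then interchanging these two letters
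gives another label word. To see this, let
$x_{i-1}\lessdot x_i\lessdot x_{i+1}$ be the covers in question, and replace
$x_i$ by $x'=x_{i-1}\vee\lambda_{i+1}$. An atom below $x'$ and not below
$x_{i-1}$ is not below $x_i$, so the first new label is $\lambda_{i+1}$. The
second is $\lambda_i$, the least atom below $x_{i+1}$ and not below $x_{i-1}$.

\begin{lemma}\label{L:bounds}
Let $L$ have $\kappa$ coatoms, and let $S$ be nonempty and sparse. Then
\begin{equation}\label{E:lower}
\alpha_S\ge4(\kappa-1)(2e)^{-n}\beta_S
\end{equation}
and
\begin{equation}\label{E:upper}
\sum_{\substack{T\supsetneq S\\ \min T=\min S}}
\frac{\alpha_T}{\prod_{t\in T\setminus S}m_{T,t}}\le\frac{\alpha_S}{2}.
\end{equation}
\end{lemma}
\begin{proof}
Write $S=\{t_1<\dots<t_j\}$ and $g_i=g_S(t_i)$. Through each coatom there is a
maximal chain with $\lambda_1<\dots<\lambda_{n-1}$, and for all but one coatom
it has $\lambda_{n-1}>\lambda_n$. By switching, every rearrangement of the
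first $n-1$ letters gives the label word of a chain through the same coatom.
Put the $j$ largest of these letters in the positions $S$, with the very
largest at $t_j$. Arrange the others so that they increase within each block
before $t_j$ and decrease after $t_j$. The peak set is then $S$, so
\[
\alpha_S\ge(\kappa-1)\,
\frac{2^j\,(j-1)!\,(n-1-j)!}{(n-1-t_j)!\,\prod_i(g_i-1)!}.
\]
Now \eqref{E:lower} follows from $2^j(j-1)!\ge2\,j!$, from
$j!\,(n-1-j)!\ge2^{1-n}(n-1)!$, and from
\[
\frac{(n-1)!}{(n-1-t_j)!\;n^{t_j}}\ge\frac{n!}{n^n}\ge e^{-n}.
\]

For \eqref{E:upper}, let $s<t<s'$ be consecutive elements of $T\cup\{n+1\}$,
and put $g=t-s$. We claim that
\begin{equation}\label{E:ratio}
\alpha_T\le2^g\binom{s'-s}{g}\alpha_{T\setminus\{t\}}.
\end{equation}
In a label word with peak set $T$, let the decreasing run that starts at $t$
end at position $l<s'$. Sort $\lambda_s\cdots\lambda_l$ into decreasing order.
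By switching, the result is a label word. The letter in position $s$ has not
decreased and the one in position $l$ has not increased, so the peak set is now
$T\setminus\{t\}$, and the decreasing run from $s$ ends at $l$. The original
word can be recovered from the new one and the subword
$\lambda_s\cdots\lambda_{t-1}$. There are at most $\binom{s'-s}{g}$ choices for
the letters of this subword. As it has no interior peak, there are at most
$2^{g-1}$ choices for their order. The remaining factor $2$ in \eqref{E:ratio}
comes from the definition of $\alpha_T$.

Consecutive elements of $S\cup\{n+1\}$ bound gaps of lengths
$\gamma_1,\dots,\gamma_j$, with $\sum\gamma_i\le n$. Given $T$ as in
\eqref{E:upper}, remove the elements of $T\setminus S$ from right to left. When
$t$ is removed from the $i$th gap, the factor in \eqref{E:ratio} is at most
\[
2^{g}\binom{\gamma_i}{g}\le m_{T,t}\Bigl(\frac{2\gamma_i}{5n}\Bigr)^{g},
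\qquad g=g_T(t)\ge2.
\]
The set $T$ is determined by the sequences of these values $g$ in the gaps. Put
$\xi_i=\sum_{g\ge2}(2\gamma_i/5n)^g$, so that $\xi_i\le\frac4{15}\gamma_i/n$.
The left side of \eqref{E:upper} is then at most $\alpha_S$ times
\[
\prod_i\frac1{1-\xi_i}-1\le\frac1{1-4/15}-1<\frac12.\qedhere
\]
\end{proof}

These two estimates leave enough room to obtain every coefficient in
\eqref{E:cd} exactly.

\begin{theorem}\label{T:yes}
Let $L$ be a geometric lattice of rank $n$ with at least $2^{7n}$ coatoms.
There is a regular CW sphere whose face poset $Q_L$ satisfies
\[
2F_{Q_L}=\vartheta(F_{L\cup\{\hz\}})
\]
and whose barycentric subdivision is the boundary complex of a simplicial
$n$-polytope.
\end{theorem}
\begin{proof}
Since $2^{7n}-1\ge(40e)^n$, inequality \eqref{E:lower} gives
\begin{equation}\label{E:room}
\alpha_S\ge4\cdot20^n\beta_S\qquad(S\ne\emptyset).
\end{equation}
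For each nonempty sparse $T=\{t_1<\dots<t_j\}$ and each $1\le i\le j$, apply
Lemma \ref{L:gadget} with $m_t=m_{T,t}$ for $t\in\{t_{i+1},\dots,t_j\}$ and
$m_t=1$ otherwise. Call the resulting polynomials $G_{T,i}$ and $E_{T,i}$.
There are at most $2^n$ pairs $(T,i)$, because the subset $T\cup\{t_i+1\}$ of
$[n]$ determines the pair. As $\cc^n$ is good, it is enough by \eqref{E:cd} to
find integers $N_{T,i}\ge0$ with
\[
\sum_{S\ne\emptyset}\alpha_S\ww_S
=\sum_{T,i}\bigl(E_{T,i}+N_{T,i}G_{T,i}\bigr).
\]
We choose them in order of decreasing $|T|$, subject to
\begin{equation}\label{E:digits}
N_{T,1}\,m_{T,t_2}\cdots m_{T,t_j}\le\alpha_T,\qquad
N_{T,i}<m_{T,t_i}\quad(i\ge2).
\end{equation}

When we reach a set $S$, let $R_S$ be $\alpha_S$ minus the coefficients of
$\ww_S$ in all the $E_{T,i}$ and in all the $N_{T,i}G_{T,i}$ with
$T\supsetneq S$. By \eqref{E:digits} and \eqref{E:upper}, the terms
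$N_{T,1}G_{T,1}$ together remove at most $\alpha_S/2$. By \eqref{E:beta} and
$\sum_tg_T(t)\le n$, each $E_{T,i}$ removes at most $3\cdot5^n\beta_S$. In the
same way, each $N_{T,i}G_{T,i}$ with $i\ge2$ removes at most
\[
m_{T,t_i}\prod_{t\in S,\ t>t_i}m_{T,t}\le2^n5^n\beta_S.
\]
The terms of these last two kinds remove at most
$2^n(3+2^n)5^n\beta_S\le2\cdot20^n\beta_S$ in all, which is at most
$\alpha_S/2$ by \eqref{E:room}. Hence $0\le R_S\le\alpha_S$.

Write $S=\{s_1<\dots<s_j\}$. The coefficient of $\ww_S$ in $G_{S,i}$ is
$m_{S,s_{i+1}}\cdots m_{S,s_j}$, which is $1$ for $i=j$. Dividing $R_S$ by these
numbers in turn, with remainder, gives integers $N_{S,1},\dots,N_{S,j}$ that
satisfy \eqref{E:digits} and make the coefficient of $\ww_S$ correct. Later
choices concern sets that do not contain $S$, so they leave this coefficient
unchanged.
\end{proof}

Every element of a geometric lattice is a meet of coatoms, so Theorem
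\ref{T:yes} omits only finitely many lattices of each rank. It applies to
nonorientable matroids in every rank $n\ge3$. For example, the projective
geometries over the field of order $2^{11}$ have enough coatoms, and they
contain the Fano plane.

\begin{remark}
In rank at most $4$, the work of Murai and Nevo gives a sphere for every
semimodular lattice. Such a lattice is shellable \cite{Bj80}, so its flag
$h$-numbers $h_S$ are nonnegative, and they take the place of the descent
counts in the derivation of \eqref{E:cd}. In ranks $2$ and $3$, each unzipping
adds a single monomial, so all nonnegative values of the $\alpha_T$,
$T\ne\emptyset$, can be reached. In rank $4$, the number
$\alpha_2=2(h_2+h_{23})$ is even, and
\[
\alpha_{13}=4h_{13}\le4h_1h_3\le\alpha_1\alpha_3.
\]
If $\alpha_2=0$, there is only one element of rank $2$, and equality holds
throughout. These are cases (iii) and (i) of \cite[Theorem 1.1]{MN}, which are
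realized there by joins and unzippings.
\end{remark}

The least rank of a semimodular lattice with no sphere is therefore at least
$5$, and we do not know its value. We also do not know whether every
nonorientable geometric lattice of rank $n\ge5$ with fewer than $2^{7n}$
coatoms has a sphere. By Theorem \ref{T:yes}, a geometric counterexample cannot
be obtained, as the one in \S3 was, by letting the size grow while the rank
stays fixed.

\end{document}
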